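\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{cite}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathbbm{1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm i}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of convergence\\ to the hard-edge tacnode process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

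\begin{abstract}
Ferrari and Vet\H o identified the scaling limit of $N$ non-intersecting Brownian bridges kept below a threshold which touches their limit shape.
We give a short proof of both of their limit theorems, the one for the extended correlation kernel and the one for the probability that the top path stays below a function.
We write the finite $N$ kernel in the same form as its limit, with an elementary function in place of the cubic exponential of the Airy integral.
The limit then follows from a Taylor expansion and dominated convergence.
\end{abstract}

\section{Introduction}

A large number $N$ of non-intersecting Brownian bridges from $0$ to $0$ fill an ellipse of height $\sqrt N$.
Near its highest point, the top path fluctuates on the scale $N^{-1/6}$ like the Airy$_2$ process~\cite{PS02} minus a parabola.
A threshold placed within this window changes the local statistics.
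Ferrari and Vet\H o~\cite{FV17} proved that the conditioned paths converge to a determinantal process with an explicit kernel, the \emph{hard-edge tacnode process} (their Theorem~2.6).
They also found the limiting probability that the top path stays below a function (their Theorem~2.10).
The purpose of this paper is to prove these two theorems more simply.

The same geometry has been analyzed in other models.
For squared Bessel paths, the one-time kernel was obtained from a $4\times4$ Riemann--Hilbert problem in~\cite{D13}, and the extended kernel for integer parameter was found in~\cite{DV15}.
Bridges between two walls were treated with discrete orthogonal polynomials in~\cite{LW17}, and the restricted Aztec diamond with hitting times of random walks in~\cite{FV21}.

In~\cite{FV17}, the finite $N$ kernel contains the inverse of an $N\times N$ matrix, whereas the limit contains a resolvent on $L^2(\R_+)$.
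The passage from one to the other uses the Plancherel--Rotach asymptotics, two uniform bounds on Hermite functions from the literature, Stirling's formula, a convolution identity for Airy functions and a Riemann sum approximation of the resolvent.
The second theorem needs in addition the path integral formula of~\cite{BCR15,NR17}, which is extended to the whole time interval by trace norm estimates.

None of these steps is needed here.
We change basis \emph{before} taking the limit, so that the finite $N$ kernel is already written with a resolvent on $L^2(\R_+)$, see Theorem~\ref{thm:finite}.
Its three ingredients are single contour integrals of one function,
\[
F(w)=(1+w/b)^N e^{\ell w^2/2-\ell bw},\qquad \ell=N^{1/3},\quad b=\ell+\frac R{2\ell},
\]
where $R$ is the position of the threshold.
By Taylor's formula $F(w)\to e^{w^3/3-Rw}$, and $|F|$ can be computed exactly on the contours.
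This is the whole asymptotic analysis.
Apart from textbook analysis and probability, the only results we quote are the Karlin--McGregor formula and the Eynard--Mehta theorem.

Several ingredients come from earlier work.
Starting from these two classical results is the standard approach, followed in~\cite{TW07} and in Section~6 of~\cite{FV17}.
For monomials, the integrals \eqref{defphipsi} and their Gram matrix are those of~\cite{FV17}; we compute the Gram matrix for an arbitrary basis by one Fourier inversion.
Finite $N$ kernels with a resolvent on a half-line go back to Johansson~\cite{J13}, who derived one for two groups of bridges from the Borodin--Okounkov identity.
Its steepest descent analysis in~\cite{FV12} involves the same phase function and the same kind of contours as ours.
Finally, up to scaling, our operator $A_N$ is the one in Rahman's formula~\cite{R26} for the maximal height of non-intersecting bridges.
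What we add is the formula \eqref{defKN} for the correlation kernel and the short route from it to the limit.

\paragraph{Outline:}
Section~\ref{s:results} states the results.
The finite $N$ formula is derived in Section~\ref{s:kernel} and the limit theorems in Section~\ref{s:asymptotics}.
Two auxiliary lemmas are proved in Section~\ref{s:lemmas}.

\section{Model and main results}\label{s:results}

\subsubsection*{The model}

Let $B_1\le\dots\le B_N$ be standard Brownian bridges on $[0,1]$ from $0$ to $0$, conditioned to avoid each other and to stay below a level $r>0$.
As in~\cite{FV17}, coinciding endpoints are understood as a limit of distinct ones.\footnote{The threshold may be imposed before or after this limit.
Indeed, the laws without threshold converge weakly on path space.
By the computation leading to \eqref{density}, the probability of staying below $r$ converges to a positive continuous function of $r>0$, so this event is a continuity set for the limit.}
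We work throughout in the coordinates $(T,U)$ given by
\begin{equation}\label{coordinates}
t=\frac{1+T/\ell}2,\qquad x=r+\frac U{2\sqrt\ell},\qquad\ell=N^{1/3},
\end{equation}
and we put $b=r/\sqrt\ell$ and $a=-2\ell b$.
The paths $X_i(T)=2\sqrt\ell\,(B_i(t)-r)$ are then non-intersecting Brownian bridges on $[-\ell,\ell]$ with diffusion coefficient $2$.
They run from $a$ to $a$ and are conditioned to stay in $\R_-=(-\infty,0]$.

Let $p_s(x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}$.
For $T_1<T_2$, the transition density of one path killed at $0$ is
\begin{equation}
Q_{T_1,T_2}(U,V)=p_{T_2-T_1}(U-V)-p_{T_2-T_1}(U+V).
\end{equation}
For a function $h\le0$ on $[T_1,T_2]$, let $Q^h_{T_1,T_2}(U,V)$ be the transition density of one path killed when it exceeds $h$.
It equals $p_{T_2-T_1}(U-V)$ times the probability that the bridge from $(T_1,U)$ to $(T_2,V)$ never exceeds $h$.
Fredholm determinants are defined by their series, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R_+)$.

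\subsubsection*{Finite $N$ result}

Set
\begin{equation}\label{defF}
S(w)=\tfrac12\ell w^2-\ell bw,\qquad F(w)=(1+w/b)^Ne^{S(w)}.
\end{equation}
Let $\Gamma$ be a counterclockwise circle around $-b$ in the half-plane $\Re z<0$.
For $s>-\ell/2$ and $x\in\R$, define
\begin{equation}\label{defabk}
\begin{gathered}
\alpha_s(x)=\frac1{2\pi\I}\int_{\I\R}\d w\,F(w)e^{sw^2-xw},\qquad
\beta_s(x)=\frac1{2\pi\I}\oint_\Gamma\d z\,\frac{e^{-sz^2+xz}}{F(z)},\\
\kappa(x)=\frac1{2\pi\I}\oint_\Gamma\d z\,\frac{F(-z)}{F(z)}e^{xz}.
\end{gathered}
\end{equation}
Let $A_N$ be the operator on $L^2(\R_+)$ with kernel $\kappa(\xi+\zeta)$.
For a point $(T,U)$ with $|T|<\ell$, we abbreviate
\begin{equation}
\lambda=\frac\ell{\ell-T},\qquad\gamma=\frac{U^2}{4(\ell-T)},
\end{equation}
and we write $\lambda_i,\gamma_i$ for the values at $(T_i,U_i)$.
Finally, let
\begin{equation}\label{defPhiPsi}
\begin{aligned}
\Phi_T^\xi(U)&=\sqrt\lambda\,e^{\gamma}\big(\alpha_{\lambda T}(\xi+\lambda U)-\alpha_{\lambda T}(\xi-\lambda U)\big),\\
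\Psi_T^\xi(U)&=\sqrt\lambda\,e^{-\gamma}\big(\beta_{\lambda T}(\xi+\lambda U)-\beta_{\lambda T}(\xi-\lambda U)\big).
\end{aligned}
\end{equation}
As functions of $\xi$, these are elements of $L^2(\R_+)$, denoted by $\Phi_T(U)$ and $\Psi_T(U)$.

\begin{theorem}[Correlation kernel]\label{thm:finite}
For all $N\ge1$ and $r>0$, the operator $\id-A_N$ is invertible.
The positions of $X_1,\dots,X_N$ at finitely many times in $(-\ell,\ell)$ form a determinantal process with kernel
\begin{equation}\label{defKN}
K_N(T_1,U_1;T_2,U_2)=-\id_{T_1<T_2}Q_{T_1,T_2}(U_1,U_2)+\big\langle\Psi_{T_1}(U_1),(\id-A_N)^{-1}\Phi_{T_2}(U_2)\big\rangle.
\end{equation}
\end{theorem}

A correlation kernel can be conjugated without changing the process.
Theorem~2.6 of~\cite{FV17} is stated for a particular version $K_\ext$, which we recall in \eqref{defKFV}.
The next lemma serves only to transfer the convergence to that version.

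\begin{lemma}\label{lemma:conj}
In the coordinates \eqref{coordinates},
\[
\tfrac12N^{-1/6}K_\ext(t_1,x_1;t_2,x_2)=e^{\gamma_1-\gamma_2}K_N(T_1,U_1;T_2,U_2).
\]
\end{lemma}

\subsubsection*{Large $N$ asymptotic result}

Fix $R\in\R$ and take
\begin{equation}\label{scaling}
r=\sqrt N+\tfrac12RN^{-1/6},\qquad\mbox{that is,}\qquad b=\ell+\frac R{2\ell}.
\end{equation}
Then \eqref{coordinates} reads $t=\frac12(1+TN^{-1/3})$ and $x=\sqrt N+\frac12(R+U)N^{-1/6}$.
With $\Ai^{(s)}(x)=e^{2s^3/3+xs}\Ai(s^2+x)$, the limiting objects of~\cite{FV17} are
\begin{equation}
\begin{aligned}
\wh\Phi_T^\xi(U)&=\Ai^{(T)}(R+\xi+U)-\Ai^{(T)}(R+\xi-U),\\
\wh\Psi_T^\xi(U)&=\Ai^{(-T)}(R+\xi+U)-\Ai^{(-T)}(R+\xi-U),\\
\wh K_0(\xi,\zeta)&=2^{-1/3}\Ai\big(2^{-1/3}(2R+\xi+\zeta)\big),
\end{aligned}
\end{equation}
and
\begin{equation}\label{defKhat}
\wh K^\ext(T_1,U_1;T_2,U_2)=-\id_{T_1<T_2}Q_{T_1,T_2}(U_1,U_2)+\big\langle\wh\Psi_{T_1}(U_1),(\id-\wh K_0)^{-1}\wh\Phi_{T_2}(U_2)\big\rangle.
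\end{equation}
The inverse exists by the following known fact.

\begin{lemma}\label{lemma:inv}
For every $R\in\R$, the operator $\id-\wh K_0$ has a bounded inverse on $L^2(\R_+)$.
\end{lemma}

\begin{theorem}[The hard-edge tacnode process; Theorem~2.6 of~\cite{FV17}]\label{thm:main}
Under \eqref{coordinates} and \eqref{scaling}, both $K_N$ and $\frac12N^{-1/6}K_\ext$ converge to $\wh K^\ext$ as $N\to\infty$, uniformly on compact subsets of $(\R\times\R_-)^2$.

For any $T_1<\dots<T_k$, the point process $\{(T_j,X_i(T_j))\}_{i,j}$ on $\{T_1,\dots,T_k\}\times\R_-$ converges in distribution to a determinantal process $\mathcal T$ with kernel $\wh K^\ext$.
For every compact subset $E$ of this space,
\begin{equation}\label{gap}
\P(\mathcal T\cap E=\emptyset)=\det\big(\id-\wh K^\ext\big)_{L^2(E)}.
\end{equation}
\end{theorem}

The second theorem is stated in~\cite{FV17} for functions of Sobolev class $H^1$.
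Our proof only uses that the function is bounded.

\begin{theorem}[Theorem~2.10 of~\cite{FV17}]\label{thm:function}
Assume \eqref{scaling} and let $\mathcal B_N^R(T)=2N^{1/6}\big(B_N(\frac12(1+TN^{-1/3}))-\sqrt N\big)$.
For $T_1<T_2$ and any bounded function $H\le R$ on $[T_1,T_2]$,
\begin{equation}\label{function}
\lim_{N\to\infty}\P\big(\mathcal B_N^R\le H\mbox{ on }[T_1,T_2]\big)
=\det\big(\id-\wh K_{T_1,T_1}+Q^{H-R}_{T_1,T_2}\wh K_{T_2,T_1}\big)_{L^2(\R_-)}
\end{equation}
where $\wh K_{T,T'}(U,U')=\wh K^\ext(T,U;T',U')$.
\end{theorem}

\section{Derivation of the correlation kernel}\label{s:kernel}

We first recall the standard determinantal description.
Start $N$ independent Brownian motions from $U_1<\dots<U_N$ at time $T_1$.
By the Karlin--McGregor formula~\cite{KM59}, the density of reaching $V_1<\dots<V_N$ at time $T_2$, with no collision and with no path exceeding $h$, is $\det[Q^h_{T_1,T_2}(U_i,V_j)]$.
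No regularity of $h$ is needed, because exchanging two paths after a collision does not affect the constraint.

For $j=1,\dots,N$, let
\begin{equation}
L^j_T(U)=\partial_a^{j-1}Q_{-\ell,T}(a,U),\qquad M^j_T(U)=\partial_a^{j-1}Q_{T,\ell}(U,a).
\end{equation}
Differentiating the semigroup identity for $Q$ on $\R_-$ gives
\begin{equation}\label{semigroup}
\begin{gathered}
L^j_{T_1}Q_{T_1,T_2}=L^j_{T_2},\qquad Q_{T_1,T_2}M^j_{T_2}=M^j_{T_1},\\
G_{ij}:=\int_{\R_-}\d U\,L^i_T(U)M^j_T(U)=\partial_a^{i-1}\partial_{a'}^{j-1}Q_{-\ell,\ell}(a,a')\big|_{a'=a}.
\end{gathered}
\end{equation}
The matrix $G$ is positive definite, since $L^j_0=M^j_0$ and these functions are linearly independent.
Indeed, a non-trivial combination of them is the odd part of a non-zero polynomial times $p_\ell(U-a)$, and such a product is not even because $a\ne0$.

For distinct starting points $a_i$ and endpoints $a_j'$, the joint density of the ordered positions $U^{(l)}_i$ at times $T_1<\dots<T_k$ is a product of $k+1$ Karlin--McGregor determinants divided by $\det[Q_{-\ell,\ell}(a_i,a_j')]$.
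Divide numerator and denominator by the Vandermonde determinants of $(a_i)$ and $(a'_j)$, and let $a_i,a'_j\to a$.
The limit is
\begin{equation}\label{density}
\frac1{\det G}\det\big[L^i_{T_1}(U^{(1)}_j)\big]\prod_{l=1}^{k-1}\det\big[Q_{T_l,T_{l+1}}(U^{(l)}_i,U^{(l+1)}_j)\big]\det\big[M^j_{T_k}(U^{(k)}_i)\big].
\end{equation}
The Eynard--Mehta theorem~\cite{EM98,J03} states that a density of the form \eqref{density}, with the relations \eqref{semigroup} and with $G$ invertible, defines a determinantal process with kernel
\begin{equation}\label{EM}
-\id_{T<T'}Q_{T,T'}(U,U')+J_{T,T'}(U,U'),\qquad J_{T,T'}(U,U')=\sum_{i,j=1}^NM^i_T(U)(G^{-1})_{ij}L^j_{T'}(U').
\end{equation}
The function $J$ does not change if $(L^j)$ and $(M^j)$ are replaced by other bases of their spans and $G$ by the new Gram matrix.
We now use this freedom.

Write $\Res$ for the residue at $z=-b$, and let
\begin{equation}\label{defE}
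\mathcal E_z(T,U)=\sqrt\lambda\,e^{-\gamma-\lambda Tz^2+\lambda Uz}=\sqrt{4\pi\ell}\,e^{\ell z^2}p_{\ell-T}(U-2\ell z).
\end{equation}
Let $P$ be a polynomial of degree less than $N$, and let $q$ be a rational function with a pole of order at most $N$ at $-b$.
Define
\begin{equation}\label{defphipsi}
\phi_T[P](U)=\frac\lambda{2\pi\I}\int_{\I\R}\d w\,\frac{P(w)e^{S(w)}}{\mathcal E_w(T,U)},\qquad
\psi_T[q](U)=\Res\big(q(z)e^{-S(z)}\mathcal E_z(T,U)\big).
\end{equation}
Put $\Phi_T[P](U)=\phi_T[P](U)-\phi_T[P](-U)$ and $\Psi_T[q](U)=\psi_T[q](U)-\psi_T[q](-U)$.

\begin{proposition}\label{prop:basis}
Let $(P_i)$ and $(q_j)$ be two families of $N$ such functions with $\Res(P_iq_j)=\delta_{ij}$, and let
\begin{equation}\label{defA}
\mathsf A_{ij}=\Res\big(P_i(-z)e^{2\ell bz}q_j(z)\big).
\end{equation}
Then $\id-\mathsf A$ is invertible and
\begin{equation}\label{Jbasis}
J_{T,T'}(U,U')=\sum_{i,j}\Psi_T[q_i](U)\,(\id-\mathsf A)^{-1}_{ij}\,\Phi_{T'}[P_j](U').
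\end{equation}
\end{proposition}

\begin{proof}
By \eqref{defE}, $\psi_T[q]$ is a linear combination of the derivatives $\partial_a^jp_{\ell-T}(U-a)$ with $j<N$.
Likewise $\phi_T[P]$ is a linear combination of the $\partial_a^jp_{\ell+T}(U-a)$ with $j<N$.
To see this, apply $P(2\partial_y)$ at $y=a$ to the Gaussian integral
\[
\frac\lambda{2\pi\I}\int_{\I\R}\d w\,\frac{e^{\ell w^2/2+yw/2}}{\mathcal E_w(T,U)}
=\sqrt\lambda\,e^\gamma p_{\lambda(\ell+T)/2}(\lambda U-y/2)=\sqrt2\,e^{y^2/(8\ell)}p_{\ell+T}(U-y).
\]
In both cases the coefficients do not depend on $(T,U)$.
The same coefficients express $\Phi_T[P]$ through the $L^j_T$ and $\Psi_T[q]$ through the $M^j_T$.

On the imaginary axis, $P(w)e^{S(w)+\lambda Tw^2}$ is a polynomial times a Gaussian.
Fourier inversion in the variable $\lambda U$ gives
\[
\int_\R\d U\,\phi_T[P](U)\,\mathcal E_z(T,U)=P(z)e^{S(z)}
\]
for $z\in\I\R$, and hence for all complex $z$, since both sides are entire.
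We have $\mathcal E_z(T,-U)=\mathcal E_{-z}(T,U)$ and $S(-z)-S(z)=2\ell bz$.
Therefore
\[
\int_\R\d U\,\phi_T[P_i](U)\,\psi_T[q_j](U)=\delta_{ij},\qquad
\int_\R\d U\,\phi_T[P_i](U)\,\psi_T[q_j](-U)=\mathsf A_{ij}.
\]
The first identity forces both coefficient matrices to be invertible, so that $(\Phi[P_i])$ and $(\Psi[q_j])$ are bases of the two spans.
Their Gram matrix on $\R_-$ is the difference of the two integrals, that is, $\id-\mathsf A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal V\subset L^2(\R_+)$ be the span of the functions $\xi^je^{-b\xi}$ with $0\le j<N$, and let $f_1,\dots,f_N$ be any real orthonormal basis of $\mathcal V$.
The Laplace transform $\wt f_i(w)=\int_0^\infty\d\xi\,f_i(\xi)e^{-w\xi}$ is a linear combination of $(w+b)^{-1},\dots,(w+b)^{-N}$, and $\Res(\wt f_i(z)e^{z\xi})=f_i(\xi)$.
Choose
\[
P_i(w)=\wt f_i(w)(1+w/b)^N,\qquad q_j(z)=\wt f_j(-z)(1+z/b)^{-N}.
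\]
Then $P_ie^S=\wt f_iF$ and $q_j(z)e^{-S(z)}=\wt f_j(-z)/F(z)$.
Writing the Laplace transforms as integrals and using Fubini's theorem, we get
\begin{gather*}
\Res(P_iq_j)=\langle f_i,f_j\rangle=\delta_{ij},\qquad\mathsf A_{ij}=\langle f_i,A_Nf_j\rangle,\\
\Phi_T[P_i](U)=\langle f_i,\Phi_T(U)\rangle,\qquad\Psi_T[q_j](U)=\langle f_j,\Psi_T(U)\rangle.
\end{gather*}
The functions $\beta_s$ and $\kappa$ are residues at a pole of order $N$ at $-b$, so all their translates belong to $\mathcal V$.
Thus $\Psi_T(U)\in\mathcal V$, and the symmetric operator $A_N$ maps into $\mathcal V$ and vanishes on $\mathcal V^\perp$.
Its matrix on $\mathcal V$ is $\mathsf A$.
It follows that $\id-A_N$ is invertible and that \eqref{Jbasis} is the scalar product in \eqref{defKN}, expanded in the basis $(f_i)$.
\end{proof}

\section{Asymptotics}\label{s:asymptotics}

In this section we assume \eqref{scaling}.
Constants $C$ do not depend on $N$, and $x_-=\max(-x,0)$.
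Both limit theorems follow from the next proposition, which is proved at the end of the section.

\begin{proposition}\label{prop:asymptotics}
As $N\to\infty$, locally uniformly in $(s,x)\in\R^2$,
\begin{equation}\label{limits}
\begin{gathered}
\alpha_s(x)\to\Ai^{(s)}(R+x),\qquad\beta_s(x)\to\Ai^{(-s)}(R+x),\\
\kappa(x)\to2^{-1/3}\Ai\big(2^{-1/3}(2R+x)\big).
\end{gathered}
\end{equation}
Moreover, let $\sigma>0$ and $c=2\sigma+1$.
There is a $C$ such that for all large $N$ and $|s|\le\sigma$,
\begin{equation}\label{bounds}
|\alpha_s(x)|+|\beta_s(x)|\le Ce^{-cx+x_-^2/(4\ell)}\quad(x\in\R),\qquad|\kappa(x)|\le Ce^{-cx}\quad(x\ge0).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let all times lie in $[-\sigma/2,\sigma/2]$.
Then $\lambda\to1$ and $\gamma\to0$, uniformly for bounded $U$.
For large $N$ we have $\lambda\le2$, and \eqref{bounds} gives
\begin{equation}\label{Phibound}
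|\Phi^\xi_T(U)|+|\Psi^\xi_T(U)|\le Ce^{-c\xi}\,e^{2c|U|+2U^2/\ell}\qquad(\xi\ge0,\ U\le0).
\end{equation}
By dominated convergence, $\Phi_T(U)\to\wh\Phi_T(U)$ and $\Psi_T(U)\to\wh\Psi_T(U)$ in $L^2(\R_+)$, locally uniformly in $(T,U)$.
In the same way $A_N\to\wh K_0$ in Hilbert--Schmidt norm.
By Lemma~\ref{lemma:inv}, $(\id-A_N)^{-1}\to(\id-\wh K_0)^{-1}$ in operator norm.
The first terms of \eqref{defKN} and \eqref{defKhat} are equal, so $K_N-\wh K^\ext\to0$ uniformly on compact sets.

On a compact set, $|\gamma_1-\gamma_2|\le C(|U_1-U_2|+|T_1-T_2|)/\ell$.
The product $(|U_1-U_2|+|T_1-T_2|)K_N$ is bounded there, because $0\le Q_{T_1,T_2}(U_1,U_2)\le p_{T_2-T_1}(U_1-U_2)$.
By Lemma~\ref{lemma:conj}, $\frac12N^{-1/6}K_\ext-K_N=\O(1/\ell)$ uniformly, which proves the first assertion.

Now fix $T_1<\dots<T_k$, and let $\mathcal T_N$ be the point process in the theorem.
For a continuous function $g$ with compact support and values in $[0,1]$,
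\begin{equation}\label{genfun}
\E\prod_{y\in\mathcal T_N}(1-g(y))=\det(\id-gK_N)\to\det\big(\id-g\wh K^\ext\big).
\end{equation}
Indeed, the Fredholm series converges term by term, and its $n$th term is at most $C^nn^{n/2}/n!$ by Hadamard's inequality.
The sequence $\mathcal T_N$ is tight since its intensities are bounded on compact sets, and \eqref{genfun} identifies every subsequential limit.
Hence $\mathcal T_N$ converges to a point process $\mathcal T$ with generating functional $\det(\id-g\wh K^\ext)$, that is, to a determinantal process with kernel $\wh K^\ext$.
Letting $g$ decrease to $\id_E$ gives \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function}]
Let $h=H-R$, so that the event in \eqref{function} is $\{X_N\le h\mbox{ on }[T_1,T_2]\}$.
We drop the indices $T_1,T_2$ from $Q$ and $Q^h$, and we set $D=Q-Q^h$.
By the Karlin--McGregor formula, the probability of the event is the integral of \eqref{density} with $k=2$ and with $Q$ replaced by $Q^h$.
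The Cauchy--Binet formula, applied twice, and the identity $\det(\id-YZ)=\det(\id-ZY)$ for finite rank operators turn this integral into
\begin{equation}\label{finitefunction}
\frac{\det\big[G_{ij}-L^i_{T_1}DM^j_{T_2}\big]}{\det G}=\det(\id-DJ_{T_2,T_1})_{L^2(\R_-)}.
\end{equation}

Let $m=\inf h$ and $\Delta=T_2-T_1$.
A path which contributes to $D$ exceeds $m$.
By the reflection principle, $0\le D(U,V)\le p_\Delta(2m-U-V)$ if $U,V\le m$.
For all other $U,V\le0$, we use $0\le D(U,V)\le p_\Delta(U-V)$.
In both cases the argument of $p_\Delta$ has modulus at least $|U|+|V|-2|m|$.
Hence $D(U,V)\le Ce^{-\delta(U^2+V^2)}$ with $\delta=1/(8\Delta)$.
By \eqref{Phibound} and the boundedness of the resolvents, for large $N$,
\begin{equation}\label{Jbound}
|J_{T_2,T_1}(V,U')|\le Ce^{\delta(V^2+U'^2)/2},\qquad\mbox{so}\qquad|DJ_{T_2,T_1}(U,U')|\le Ce^{-\delta U^2+\delta U'^2/2}.
\end{equation}

By \eqref{semigroup}, $DJ_{T_2,T_1}=J_{T_1,T_1}-Q^hJ_{T_2,T_1}$.
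This kernel converges pointwise to $\wh K_{T_1,T_1}-Q^h\wh K_{T_2,T_1}$ by Theorem~\ref{thm:main}, the first bound in \eqref{Jbound} and $Q^h(U,V)\le p_\Delta(U-V)$.
By the second bound and Hadamard's inequality, the $n\times n$ determinant in the Fredholm series of \eqref{finitefunction} is at most $C^nn^{n/2}\prod_ie^{-\delta U_i^2/2}$ in modulus.
Dominated convergence gives \eqref{function}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotics}]
Since $N=\ell^3$ and $b=\ell+R/(2\ell)$, Taylor's formula gives
\begin{equation}\label{Flimit}
\log F(w)=\Big(\frac Nb-\ell b\Big)w+\Big(\ell-\frac N{b^2}\Big)\frac{w^2}2+\frac N{b^3}\frac{w^3}3+\O(1/\ell)\to\frac{w^3}3-Rw
\end{equation}
locally uniformly in $w\in\mathbb C$.
Also $\mu:=\ell-N/(b+c)^2\to2c$.
We take $N$ so large that $\mu\ge c$ and that $\rho:=b-c$ lies in $(0,\ell]$.

For $\alpha_s$, move the contour to the line $w=c+\I y$.
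By $1+u\le e^u$,
\begin{equation}\label{est1}
|F(w)|=F(c)\Big(1+\frac{y^2}{(b+c)^2}\Big)^{N/2}e^{-\ell y^2/2}\le Ce^{-\mu y^2/2}\le Ce^{-cy^2/2}.
\end{equation}
Thus the integrand of $\alpha_s$ is bounded by $Ce^{-cx}e^{-y^2/2}$.

For $\beta_s$ and $\kappa$, take for $\Gamma$ the circle $z=-b+\rho e^{\I y/\rho}$ with $|y|\le\pi\rho$, which passes through $-c$.
Write $\Re z=-c-\nu$ with $\nu\ge0$.
On this circle $|z+c|\ge2|y|/\pi$ and
\[
|z+c|^2=2\rho\nu,\qquad|b-z|^2=(b+c)^2+4b\nu,\qquad\Re S(z)=S(-c)+\ell(2c\nu+\nu^2).
\]
Since $|1+z/b|$ is constant on $\Gamma$ and $\rho\le\min(\ell,b)$, we obtain
\begin{align}
\frac1{|F(z)|}&=\frac{e^{-2c\ell\nu-\ell\nu^2}}{F(-c)}\le Ce^{-c|z+c|^2-\ell\nu^2},\label{est2}\\
\Big|\frac{F(-z)}{F(z)}\Big|&=\frac{F(c)}{F(-c)}\Big(1+\frac{4b\nu}{(b+c)^2}\Big)^{N/2}e^{-2\ell b\nu}\le Ce^{-2\mu b\nu}\le Ce^{-c|z+c|^2}.\label{est3}
\end{align}
Further, $|e^{-sz^2}|\le Ce^{2\sigma|z+c|^2}$, $|e^{xz}|=e^{-cx-x\nu}$ and $-x\nu-\ell\nu^2\le x_-^2/(4\ell)$.
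Thus the integrand of $\beta_s$ is bounded by $Ce^{-cx+x_-^2/(4\ell)}e^{-4y^2/\pi^2}$.
The integrand of $\kappa$ is bounded by $Ce^{-cx}e^{-2y^2/\pi^2}$ for $x\ge-\rho$, because then $-x\nu\le|z+c|^2/2$.
Integrating over $y$ proves \eqref{bounds}.

The same bounds justify dominated convergence in $y$, along any convergent sequence of parameters $(s,x)$.
On the circle, $z\to-c+\I y$ and $\d z/\d y\to\I$ for fixed $y$.
By \eqref{Flimit}, the limits are the integrals \eqref{defabk} with $F(w)$ replaced by $e^{w^3/3-Rw}$, taken over $w\in c+\I\R$ and $z\in-c+\I\R$.
Substitute $z=-w$ for $\beta_s$ and $z=-2^{-1/3}w$ for $\kappa$.
Then \eqref{limits} follows from
\[
\Ai^{(s)}(x)=\frac1{2\pi\I}\int_{c'+\I\R}\d w\,e^{w^3/3+sw^2-xw}\qquad(c'>-s),
\]
which is the Airy integral shifted by $s$.
\end{proof}

\section{Proof of lemmas}\label{s:lemmas}

Lemma~\ref{lemma:inv} also follows from the fact that $\det(\id-\wh K_0)$ is a value of the GOE Tracy--Widom distribution function~\cite{FS05}.
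We give instead the direct argument which is standard for the Airy kernel.

\begin{proof}[Proof of Lemma~\ref{lemma:inv}]
The operator $\wh K_0$ is Hilbert--Schmidt on $L^2(\R_+)$, so it suffices to show that $\wh K_0f=f$ implies $f=0$.
The Fourier transform of $\Ai$ has modulus one.
Hence the kernel $\wh K_0(\xi,\zeta)$, read on all of $\R^2$, defines a unitary operator $\mathcal U$ on $L^2(\R)$.
Extend $f$ by zero to $\R$.
Since $\mathcal Uf=f$ on $\R_+$ and $\|\mathcal Uf\|=\|f\|$, the function $\mathcal Uf$ vanishes on $\R_-$.
But $\mathcal Uf(\xi)=\int_0^\infty\d\zeta\,\wh K_0(\xi,\zeta)f(\zeta)$ is entire in $\xi$, because $\Ai$ decays superexponentially to the right in every horizontal strip.
So $\mathcal Uf=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:conj}]
We recall the definition from~\cite{FV17}.
Let $\tau=\frac t{4(1-t)}$ and $u=\frac{x-r}{\sqrt2(1-t)}$, and write $\theta(W,u)=\tau(\sqrt2r-2W)^2-\sqrt2rW+(\sqrt2r-2W)u$.
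For $0\le n,m<N$, with closed contours around $0$, set
\begin{gather*}
\wt\Phi^n_\tau(u)=\frac1{\pi\I}\int_{\I\R}\d W\,W^n\big(e^{\theta(W,u)}-e^{\theta(W,-u)}\big),\\
\wt\Psi^m_\tau(u)=\frac1{2\pi\I}\oint\frac{\d Z}{Z^{m+1}}\big(e^{-\theta(Z,u)}-e^{-\theta(Z,-u)}\big),\\
K_0(n,m)=\frac1{2\pi\I}\oint\frac{\d Z}{Z^{m+1}}(\sqrt2r-Z)^ne^{-2r^2+2\sqrt2rZ}.
\end{gather*}
Then $K_\ext(t_1,x_1;t_2,x_2)$ is defined as
\begin{equation}\label{defKFV}
\frac{-\id_{\tau_1<\tau_2}Q_{\tau_1,\tau_2}(u_1,u_2)+\sum_{n,m=0}^{N-1}\wt\Psi^n_{\tau_1}(u_1)(\id-K_0)^{-1}(n,m)\wt\Phi^m_{\tau_2}(u_2)}{\sqrt{2(1-t_1)(1-t_2)}}.
\end{equation}

This is Proposition~\ref{prop:basis} for monomials.
In our coordinates, $\tau=\frac14+\frac{\lambda T}{2\ell}$, $u=\frac{\lambda U}{\sqrt{2\ell}}$ and
\[
\frac{N^{-1/6}}{2\sqrt{2(1-t_1)(1-t_2)}}=\sqrt{\frac{\lambda_1\lambda_2}{2\ell}}.
\]
Substitute $W=\sqrt{\ell/2}\,(w+b)$ and $Z=\sqrt{\ell/2}\,(z+b)$, so that $\theta(W,u)=S(w)-r^2+\lambda Tw^2-\lambda Uw$, and shift the $w$ contour back to $\I\R$.
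The families $P_n(w)=W^n$ and $q_m(z)=\sqrt{\ell/2}\,Z^{-m-1}$ satisfy $\Res(P_nq_m)=\delta_{nm}$ and $\mathsf A=K_0$, and
\[
\wt\Phi^n_\tau(u)=\sqrt{2\ell/\lambda}\;e^{-r^2-\gamma}\,\Phi_T[P_n](U),\qquad
\wt\Psi^m_\tau(u)=\lambda^{-1/2}e^{r^2+\gamma}\,\Psi_T[q_m](U).
\]
By \eqref{Jbasis}, the sum in \eqref{defKFV} contributes $e^{\gamma_1-\gamma_2}J_{T_1,T_2}(U_1,U_2)$ to $\frac12N^{-1/6}K_\ext$.
The other term contributes $-\id_{T_1<T_2}e^{\gamma_1-\gamma_2}Q_{T_1,T_2}(U_1,U_2)$, because
\[
\tau_2-\tau_1=\frac{\lambda_1\lambda_2}{2\ell}(T_2-T_1),\qquad
\frac{(u_1\pm u_2)^2}{4(\tau_2-\tau_1)}=\frac{(U_1\pm U_2)^2}{4(T_2-T_1)}-\gamma_1+\gamma_2.\qedhere
\]
\end{proof}

\end{document}
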